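\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Locally contractible compacta of trivial shape]
{On noncontractible locally contractible compacta of trivial shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Peano continuum $X$ such that:
(i) $X$ has a base of contractible open sets;
(ii) $X$ is cell-like and weakly homotopy equivalent to a point;
(iii) neither $X$ nor any of its iterated suspensions is contractible; and
(iv) $X$ is a compactification of a contractible polyhedron by the Hilbert cube.
The space $X$ is acyclic in the classical homology and cohomology theories and all its Hawaiian groups vanish. We also prove that for every nonempty compact polyhedron $K$ there are $2^{\aleph_0}$ homotopy types of locally contractible compacta which have both the shape and the weak homotopy type of $K$.
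\end{abstract}
\maketitle

\section{Introduction}

By Whitehead's theorem, an absolute neighborhood retract (ANR) whose homotopy groups vanish is contractible. A finite-dimensional compactum is an ANR precisely when it is locally contractible \cite{BoT}. Borsuk \cite{Bo} showed that this characterization fails in infinite dimensions, but his example has nontrivial homology in infinitely many degrees. So one can still ask whether local contractibility is enough for Whitehead's theorem.

Weaker local conditions are known not to be enough. Karimov and Repov\v{s} \cite[Theorem 3.1]{KR} found a noncontractible one-point compactification of a polyhedron which has trivial homotopy groups, is acyclic, and is homologically and cohomologically locally connected ($HLC$ and $clc$). Its noncontractibility is detected by $K$-theory, so its shape is nontrivial. For the space built from Taylor's inverse sequence they also showed that the infinite-dimensional Hawaiian group is nontrivial \cite[Theorem 4.1]{KR}. Karimov and Kawamura obtained a noncontractible cell-like $LC^\infty$ continuum with trivial homotopy groups (we quote their result from the introduction of \cite{Three}). Recently a $3$-dimensional noncontractible Peano continuum with trivial homotopy groups was given in \cite{Three}. Being finite-dimensional, it cannot be locally contractible.

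In this paper we shall construct a noncontractible continuum $X$ with trivial homotopy groups which is \emph{locally contractible}, and even has a base of contractible open sets. It has all the properties (i)--(vi) listed in \cite[Theorem 3.1]{KR}. Moreover, $X$ is \emph{cell-like}, so that no shape invariant distinguishes it from a point, and it remains noncontractible after any number of suspensions (Theorem \ref{main}). The space $X$ compactifies a polyhedron by a Hilbert cube rather than by a point. As we explain in the last section, an infinite-dimensional remainder is unavoidable.

We shall then show that the shape and the weak homotopy type of any nonempty compact polyhedron are shared by continuum many locally contractible compacta, no two of which are homotopy equivalent (Corollary \ref{many}). We conclude with two problems.

Local contractibility is obtained by the device of Borsuk's example \cite{Bo}: a small neighborhood is contracted by moving a remote coordinate. The obstruction to contractibility comes from the uniform continuity of a hypothetical contraction, a familiar theme for cell-like continua (cf.\ e.g.\ \cite{EKR}). The new ingredient is an argument with cup squares (Lemma \ref{square}), which shows that such an obstruction survives the introduction of the remote coordinates when these range over projective planes.

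\section{Preliminaries}

For undefined terms we refer to \cite{BoT,Br,Hat,MS}. We put $I=[0,1]$ and $\mathbb N=\{1,2,\dots\}$, and $|\cdot|$ denotes the maximum norm. A compactum is {\it cell-like}, or has {\it trivial shape}, if every mapping of it to an ANR is null-homotopic. A space $Y$ is {\it dominated} by a space $Y_1$ if the identity of $Y$ is homotopic to a mapping which factors through $Y_1$.

Let $J=[-2,2]$. We realize the $r$-fold unreduced suspension $\Sigma^rY$ of a compactum $Y$ as the quotient of $Y\times J^r$ in which each of the sets $Y\times\{v\}$, $v\in\partial J^r$, is collapsed to its own point. Its points are written $[z,v]$, and $\Sigma^0Y=Y$.

The Hawaiian earring $\mathcal H^n$ is the compact bouquet of a null sequence of $n$-spheres, and $\mathcal H^\infty$ is the compact bouquet of all $\mathcal H^n$, $n\in\mathbb N$. For $1\le n\le\infty$, the {\it Hawaiian group} $\mathcal H_n(Y,z)$ consists of the pointed homotopy classes of mappings of $\mathcal H^n$ to $(Y,z)$ (cf.\ \cite{KR}).

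Homology and cohomology groups written $H_*$ and $H^*$ are singular, with coefficients in $\mathbb Z/2$. The fundamental class of a compact manifold $M$, relative to its boundary, is denoted by $[M]$.

Let $E\subset\mathbb R^6$ be the standard $5$-simplex, which has diameter $1$. Let $L\subset E$ be the real projective plane with its six-vertex triangulation, and let $*$ be a vertex. Put
$$F_k=\{x\in L^k\mid x_i=*\ \text{for some}\ i\le k\}.$$
If $a$ generates $H^1(L,*)$, then the product $a\times\dots\times a\in H^k(L^k,F_k)$ defines a class $u_k\in H^k(L^k/F_k)$. The pullback of $u_k^2$ to $L^k$ is $a^2\times\dots\times a^2$, and
\begin{equation}\label{top}
\langle a^2\times\dots\times a^2,[L^k]\rangle=1.
\end{equation}

\begin{lem}\label{W}
Every point of $E$ lies in an open set $W\subset E$ which contains $*$ and admits a homotopy $\lambda_\tau:W\to W$, $\tau\in I$, such that
$$\lambda_0=\mathrm{id},\qquad \lambda_1(W)=\{*\},\qquad \lambda_\tau(*)=*,\qquad \lambda_\tau(W\cap L)\subset L.$$
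\end{lem}

\begin{proof}
If the point is in $L$, join it to $*$ by a polygonal arc $\alpha\subset L$, possibly degenerate. Otherwise let $\alpha$ be the straight segment from the point to $*$. In the latter case $\alpha\cap L=\{*\}$, because $L$ is a subcomplex of the simplex $E$.

Triangulate $E$ so that $L$ is a subcomplex and $\alpha$ is a full subcomplex. Let $W$ be the union of the open stars of the vertices of $\alpha$. The standard deformation retraction of $W$ onto $\alpha$ keeps each point in every simplex which contains it, so it keeps $W\cap L$ in $L$. Follow it by the contraction of $\alpha$ along itself to $*$.
\end{proof}

Suppose that a mapping $p:Y\to\mathbb R^e$, $e\ge2$, is given, and let $C$ be a circle with a base point $b$. We shall call a mapping $G:C\times M\to Y$ {\it thin} if
$$|pG(c,m)-pG(b,m)|<1/4\quad\text{for all } c\in C,\ m\in M.$$
A homotopy $C\times N\times I\to Y$ is thin if it satisfies this condition with $M=N\times I$.

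Put $\Omega=(-1,1)^e$, $Y'=p^{-1}(\Omega)$ and $Y_0=Y\setminus p^{-1}(0)$. Let $\omega$ be the generator of $H^e(\mathbb R^e,\mathbb R^e\setminus\{0\})$. By excision, every class $u\in H^k(Y')$, $k\ge1$, determines a class
$$w(u)=p^*\omega\smile u^2\in H^{2k+e}(Y',Y'\cap Y_0)\cong H^{2k+e}(Y,Y_0).$$

\begin{lem}\label{square}
Suppose that $Y$ is contractible and that $u\in H^k(Y')$, $k\ge 1$. Let $D$ be a $2$-disk with boundary $C$, let $N$ be a closed manifold of dimension $2k+e-2$, and let $j:D\times N\to Y$ be a mapping such that
$$j(C\times N)\cap Y'=\emptyset\qquad\text{and}\qquad\langle w(u),j_*[D\times N]\rangle=1.$$
Then there is no thin homotopy from $j|_{C\times N}$ to a constant mapping.
\end{lem}

\begin{proof}
Put $n=2k+e$ and $M=N\times I$, and suppose that $G:C\times M\to Y$ is such a homotopy. After moving its final value along a path, we may assume that this value lies in $j(C\times N)$. Then $G(C\times\partial M)\cap Y'=\emptyset$.

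The boundary homomorphism $H_n(Y,Y_0)\to H_{n-1}(Y_0)$ is injective, since $Y$ is contractible. It takes both $G_*[C\times M]$ and $j_*[D\times N]$ to $j_*[C\times N]$. These two classes therefore coincide, and
\begin{equation}\label{nonzero}
G^*w(u)\ne0\quad\text{in}\quad H^n(C\times M,C\times\partial M).
\end{equation}

Define $h:M\to\mathbb R^e$ by $h(m)=pG(b,m)$, and let
$$\Lambda=\{m\in M\mid |h(m)|\le1/4\},\qquad O=\{m\in M\mid |h(m)|<1/2\}.$$
The set $O$ misses $\partial M$, so it is an $(n-1)$-manifold without boundary, and $\Lambda$ is a compact subset of it. Hence $H_n(O,O\setminus\Lambda)=0$ \cite[Lemma 3.27]{Hat}, and so
\begin{equation}\label{dimension}
H^n(O,O\setminus\Lambda)=0.
\end{equation}

Since $G$ is thin, we have $G(C\times O)\subset Y'$, and for $m\notin\Lambda$ the segment from $pG(c,m)$ to $h(m)$ misses $0$. Thus $G^*w(u)$ is defined already in the group
$$H^n(C\times M,C\times(M\setminus\Lambda))\cong H^n(C\times O,C\times(O\setminus\Lambda)),$$
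and in the second group it equals $(1\times h^*\omega)\smile\beta^2$, where $\beta=G^*u\in H^k(C\times O)$.

By the K\"unneth formula, $\beta=1\times\beta_0+\iota\times\beta_1$, where $\iota$ generates $H^1(C)$ and $\beta_0,\beta_1\in H^*(O)$. As $\iota^2=0$ and the coefficients are $\mathbb Z/2$, we get $\beta^2=1\times\beta_0^2$. Consequently
$$G^*w(u)=1\times(h^*\omega\smile\beta_0^2),$$
which vanishes by (\ref{dimension}). Since $\partial M\subset M\setminus\Lambda$, this contradicts (\ref{nonzero}).
\end{proof}

\section{The construction of the continua and the proof of the main theorem}

Let $B=[-1,1]^3$ and $b=(1,0,0)\in\partial B$. Our spaces will lie in the product $I\times B\times E^\infty\times I$. We write its points as $z=(s,y,x,t)$, where $y=(y_1,y_2,y_3)$ and $x=(x_1,x_2,\dots)$, and we use the metric
$$\dist(z,z')=\max\Big\{|s-s'|,\ |y-y'|,\ \sup_i\frac{|x_i-x_i'|}{i},\ |t-t'|\Big\}.$$
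We identify $E^k$ with the set of all $x\in E^\infty$ such that $x_i=*$ for $i>k$. Put
$$Q=\{0\}\times B\times E^\infty\times\{0\},\qquad Z=Q\cup\bigcup_{i=1}^\infty\big([0,1/i]\times B\times E^i\times\{0\}\big).$$
Then $Q$ is a Hilbert cube and $Z$ is compact. The {\it standard contraction} of $Z$ first decreases $s$ linearly to $0$ and then contracts the convex set $Q$ linearly to the point $z_0=(0,b,(*,*,\dots),0)$. It does not increase distances between $y$-coordinates.

For $k\in\mathbb N$, remove a small open square from the sphere $\partial B$:
$$D_k=\partial B\setminus\big(\{1\}\times(0,\tfrac1{2k})\times(0,\tfrac1{2k})\big).$$
This is a $2$-disk, and its boundary circle $C_k$ contains $b$. Let
$$A_k=(\{b\}\times L^k)\cup(D_k\times F_k).$$
Choose a piecewise linear function $\varphi_k:D_k\times L^k\to[0,1/k]$ whose zero set is exactly $A_k$. Let $\Gamma_k$ be the image of $D_k\times L^k$ under the embedding
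$$j_k(y,x)=(1/k,\ y,\ x,\ \varphi_k(y,x)).$$
The polyhedra $\Gamma_k$ are pairwise disjoint, $\Gamma_k\cap Z=j_k(A_k)$, and
\begin{equation}\label{small}
\dist(j_k(c,x),j_k(b,x))\le1/k\quad\text{for } c\in C_k,\ x\in L^k.
\end{equation}
For any set $S\subset\mathbb N$ we define
$$X_S=Z\cup\bigcup_{k\in S}\Gamma_k.$$

We have $t\le s$ on $X_S$. So the sets $\Gamma_k$ accumulate only on $Q$, and $X_S$ is compact. For the same reason, if $S'\subset S$, then replacing $t$ by $0$ on all $\Gamma_k$ with $k\in S\setminus S'$ defines a continuous retraction
$$\rho_{S'}:X_S\to X_{S'}.$$

Both $A_k$ and $D_k\times L^k$ deformation retract onto $\{b\}\times L^k$. Hence the subpolyhedron $A_k$ is a strong deformation retract of $D_k\times L^k$. It follows that $X_S$ deformation retracts onto $X_{S'}$ whenever $S'\subset S$ and $S\setminus S'$ is finite. In particular, $X_S$ is contractible if $S$ is finite.

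The next two lemmas describe how mappings into $X_S$ can be deformed by means of the coordinates $x_i$.

\begin{lem}\label{move}
Let $f:R\to X_S$ be a mapping and let $i\in\mathbb N$. Let $\xi_\tau:R\to E$ be a homotopy which starts with the coordinate $x_i$ of $f$, is stationary on $\xi_0^{-1}(*)$, and keeps $\xi_0^{-1}(L)$ in $L$. Then there is a homotopy $f_\tau:R\to X_S$ of $f$ whose coordinate $x_i$ is $\xi_\tau$ and which changes no other coordinate except $t$. It keeps $f^{-1}(Z)$ in $Z$ and $f^{-1}(\Gamma_k)$ in $\Gamma_k$ for each $k\in S$.
\end{lem}

\begin{proof}
Let $f(\zeta)=(s,y,x,t)$, and let $x^\tau$ be obtained from $x$ by replacing $x_i$ by $\xi_\tau(\zeta)$. Put
$$f_\tau(\zeta)=\begin{cases}(s,y,x^\tau,0)&\text{if } f(\zeta)\in Z,\\ j_k(y,x^\tau)&\text{if } f(\zeta)\in\Gamma_k,\ k\in S.\end{cases}$$
Coordinates equal to $*$ do not move, and coordinates in $L$ stay in $L$. So the first formula gives a point of $Z$, the second one is defined, and $(y,x)\in A_k$ implies $(y,x^\tau)\in A_k$. In particular, the formulas agree when both apply. Where $s>0$, continuity follows by pasting over a locally finite closed cover. Where $s=0$, it follows from the inequality $t\le s$.
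\end{proof}

\begin{lem}\label{push}
Let $R$ be a compact polyhedron of dimension at most $d$, and let $n\ge0$. Every mapping $f:R\to X_S$ is homotopic to a mapping into $X_{S\cap[1,n+d]}$, by a homotopy which does not change $s,y,x_1,\dots,x_n$ and which changes $t$ only on the sets $f^{-1}(\Gamma_k)$ with $k>n$.
\end{lem}

\begin{proof}
Triangulate $R$ so finely that each of the coordinates $x_{n+1},\dots,x_{n+d+1}$ of $f$ takes the star of each vertex into some set $W$ from Lemma \ref{W}. For $0\le l\le d$, let $O_l$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $l$-simplices. For a fixed $l$ these stars are pairwise disjoint, and each lies in the star of an original vertex. The sets $O_0,\dots,O_d$ cover $R$. Choose continuous functions $\chi_l:R\to I$ with supports in $O_l$ such that at every point at least one of them equals $1$.

On each of the stars forming $O_l$, move the coordinate $x_{n+1+l}$ of $f(\zeta)$ by $\lambda_{\tau\chi_l(\zeta)}$, using a set $W$ chosen for this star and this coordinate. Keep this coordinate fixed outside $O_l$. Apply Lemma \ref{move} to these homotopies successively, for $l=0,\dots,d$. Points of $\Gamma_k$ with $k\le n$ do not move. At the end, every point of the image has one of the coordinates $x_{n+1},\dots,x_{n+d+1}$ equal to $*$. Such a point does not belong to $\Gamma_k\setminus Z$ for any $k>n+d$.
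\end{proof}

We now prepare the application of Lemma \ref{square}. Let $r\ge0$ and $k\in S$. For $r=0$ we put
$$p(z)=(y_1,y_2),\qquad N=L^k,\qquad j=j_k.$$
For $r>0$ we define $p:\Sigma^rX_S\to\mathbb R^{r+2}$ by
$$p[z,v]=(\mu(v)y_1,\ \mu(v)y_2,\ v),\qquad \mu(v)=\min\{1,2-|v|\}.$$
In this case we regard the sphere $\mathbb S^r$ as two copies $J^r_+$ and $J^r_-$ of $J^r$ glued along their boundaries, we put $N=L^k\times\mathbb S^r$, and we define $j:D_k\times N\to\Sigma^rX_S$ by
$$j(y,x,v)=\begin{cases}[j_k(y,x),v]&\text{if } v\in J^r_+,\\ [z_0,v]&\text{if } v\in J^r_-.\end{cases}$$
From now on thinness refers to these mappings $p$, which do not depend on $k$.

\begin{lem}\label{nothin}
If $k\in S$ and $\Sigma^rX_S$ is contractible, then there is no thin homotopy in $\Sigma^rX_S$ from $j|_{C_k\times N}$ to a constant mapping.
\end{lem}

\begin{proof}
We verify the hypotheses of Lemma \ref{square} for $Y=\Sigma^rX_S$ and $e=r+2$. Here $\dim N=2k+e-2$ and
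$$Y'=X'\times(-1,1)^r,\qquad\text{where}\quad X'=\{z\in X_S\mid |y_1|<1,\ |y_2|<1\}.$$
Since $y_1=1$ on $C_k$ and at $z_0$, the set $j(C_k\times N)$ misses $Y'$.

The part of $D_k$ on which $|y_1|,|y_2|<1$ consists of the two open faces $y_3=1$ and $y_3=-1$ of $B$. Let $\Gamma_k^+$ be the part of $\Gamma_k\cap X'$ on which $y_3=1$. Define $q:X'\to L^k/F_k$ by sending $j_k(y,x)\in\Gamma_k^+$ to the class of $x$, and all other points to the base point. The set $\Gamma_k^+$ is closed in $X'$, the set $\Gamma_k^+\setminus Z$ is open in $X'$, and $x\in F_k$ on $\Gamma_k^+\cap Z$. Therefore $q$ is continuous. Let $u\in H^k(Y')$ be the pullback of $q^*u_k$ under the projection $Y'\to X'$.

The set $j^{-1}(Y')$ is the disjoint union of two copies of $\Omega\times L^k$, one for each of the two faces. On both copies $pj$ is the projection onto $\Omega$. The class $j^*u$ equals $1\times a\times\dots\times a$ on the copy with $y_3=1$, and it vanishes on the other copy. By excision and (\ref{top}),
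$$\langle w(u),j_*[D_k\times N]\rangle=\langle a^2\times\dots\times a^2,[L^k]\rangle+0=1.$$
So Lemma \ref{square} applies.
\end{proof}

\begin{thm}\label{main}
Let $S\subset\mathbb N$ be infinite. Then $X=X_S$ is a Peano continuum with the following properties:

(i) $X$ is a compactification of a contractible locally compact polyhedron, and the remainder is a Hilbert cube;

(ii) $X$ has a base of contractible open sets, so it is locally contractible, $LC^\infty$, $HLC$ and $clc$;

(iii) $\pi_n(X)$ is trivial for all $n\ge0$, and $\mathcal H_n(X,z)$ is trivial for all $z\in X$ and $1\le n\le\infty$;

(iv) $X$ is cell-like;

(v) $X$ is acyclic over $\mathbb Z$ in singular, \v{C}ech and Borel-Moore homology, and in singular and \v{C}ech cohomology; and

(vi) $X$ is noncontractible, and so is $\Sigma^rX$ for every $r\ge1$.
\end{thm}

\begin{proof}
We begin with (i). The set $P=X\setminus Q$ is given by $s>0$. The sets $X\cap\{s\ge1/n\}$ are compact polyhedra, each is a subpolyhedron of the next, and their interiors cover $P$. So $P$ is a locally compact polyhedron. It is dense, because $(0,y,x,0)$ is the limit of the points $(1/n,y,(x_1,\dots,x_n,*,\dots),0)$. The sets $\Gamma_k$ form a discrete family in $P$, so $P$ deformation retracts onto $Z\setminus Q$. Moving all $x_i$ linearly to $*$ deforms $Z\setminus Q$ onto a copy of $(0,1]\times B$. Hence $P$ is contractible.

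Let us prove (ii). Points of the open polyhedron $P$ have arbitrarily small contractible open neighborhoods. Let $z=(0,y,x,0)\in Q$ and $m\in\mathbb N$. Choose $W$ and $\lambda_\tau$ for the point $x_m$ by Lemma \ref{W}. Let $V$ be the set of all $(s',y',x',t')\in X$ such that
$$s'<1/m,\qquad |y'-y|<1/m,\qquad |x_i'-x_i|<1/m\ \text{ for } i<m,\qquad x_m'\in W.$$
This is an open neighborhood of $z$, and all its points are within $1/m$ of $z$.

Apply Lemma \ref{move} to the inclusion $V\to X$ and to the homotopy $\lambda_\tau(x_m')$. The resulting homotopy takes place in $V$, and at its end the coordinate $x_m'$ is $*$. Since $V$ meets $\Gamma_k$ only if $k>m$, the final image lies in $V\cap Z\cap\{x_m'=*\}$. By decreasing $s'$ to $0$ we deform this set, within $V$, into the convex set $V\cap Q\cap\{x_m'=*\}$. Thus $V$ is contractible. The other local properties in (ii) follow (for $clc$ cf.\ \cite{Br}).

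By Lemma \ref{push}, every mapping of a sphere to $X$ is homotopic to a mapping into some $X_{S'}$ with $S'$ finite. This space is contractible, so $\pi_n(X)$ is trivial for all $n\ge0$. In particular $X$ is connected, and by (ii) it is a Peano continuum.

Next, let $f$ be a pointed mapping of $\mathcal H^n$ to $(X,z)$, where $1\le n\le\infty$. The space $\mathcal H^n$ is a compact bouquet of a null sequence of spheres $\Theta_1,\Theta_2,\dots$. Put $V_0=X$, and let $V_1\supset V_2\supset\cdots$ be a base of contractible neighborhoods of $z$. There are integers $m(i)\ge0$, tending to infinity, such that $f(\Theta_i)\subset V_{m(i)}$. All homotopy groups of $V_{m(i)}$ vanish, so $f|_{\Theta_i}$ is null-homotopic in $V_{m(i)}$ relative to the base point. These homotopies converge uniformly to $z$, and hence form a pointed null-homotopy of $f$. This proves (iii).

The retraction $\rho_{S\cap[1,n]}$ moves points by at most $1/n$, and its image is contractible. If $f$ maps $X$ to an ANR, then $f$ is homotopic to $f\rho_{S\cap[1,n]}$ for large $n$, and so it is null-homotopic. This proves (iv).

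The singular groups in (v) are those of a point by (iii), and the \v{C}ech groups are those of a point by (iv). The assertion about Borel-Moore homology follows from the one about \v{C}ech cohomology by the universal coefficient sequence \cite[Chapter V]{Br}.

It remains to prove (vi). Suppose that $H:\Sigma^rX\times I\to\Sigma^rX$ is a contraction, for some $r\ge0$. The mapping
$$X\times J^r\times I\to\mathbb R^{r+2},\qquad (z,v,\tau)\mapsto pH([z,v],\tau),$$
is uniformly continuous. By (\ref{small}), the composition of $j|_{C_k\times N}$ with $H$ is therefore a thin homotopy for all sufficiently large $k\in S$. Since $S$ is infinite, this contradicts Lemma \ref{nothin}.
\end{proof}

\section{Continuum many homotopy types with the same shape and weak homotopy type}

If $S$ is sparse, then the homotopy type of $X_S$ determines $S$ up to a finite set. This remains true after multiplication by a polyhedron. Put $\Delta=\{10^i\mid i\in\mathbb N\}$.

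\begin{thm}\label{class}
Let $K$ be a nonempty compact polyhedron and let $S,T\subset\Delta$. Then:

(i) $K\times X_S$ is dominated by $K\times X_T$ if and only if $S\setminus T$ is finite; and

(ii) $K\times X_S$ is homotopy equivalent to $K\times X_T$ if and only if both $S\setminus T$ and $T\setminus S$ are finite.
\end{thm}

\begin{proof}
If $S\setminus T$ is finite, then $X_S$ deformation retracts onto $X_{S\cap T}$, which is a retract of $X_T$. If $T\setminus S$ is finite too, then $X_S\simeq X_{S\cap T}\simeq X_T$. So it suffices to prove the necessity in (i).

Suppose that $K\times X_S$ is dominated by $K\times X_T$ and that $S\setminus T$ is infinite. Since $X_S$ is a retract of $K\times X_S$, there are mappings
$$f:X_S\to K\times X_T,\qquad g:K\times X_T\to X_S$$
and a homotopy $H$ from the identity of $X_S$ to $gf$. We use $p(z)=(y_1,y_2)$ on $X_S$, and the maximum metric on $K\times X_T$. Choose $\delta>0$ such that the values of $pg$ at any two points less than $3\delta$ apart differ by less than $1/4$. Then choose $k\in S\setminus T$ so large that the following conditions hold, with $n=k/10$:

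\noindent (a) $1/n<\delta$ and $\dim K+5n+4\le k-1$; and

\noindent (b) if $\dist(z,z')\le1/k$, then $\dist(f(z),f(z'))<\delta$ and $|pH(z,\tau)-pH(z',\tau)|<1/4$ for all $\tau\in I$.

Let $\gamma=j_k|_{C_k\times L^k}$. We shall construct a thin null-homotopy of $\gamma$ in $X_{\{k\}}$. First, by (\ref{small}) and (b), the homotopy $H$ gives a thin homotopy in $X_S$ from $\gamma$ to $gf\gamma$.

Second, apply Lemma \ref{push} to the $X_T$-component of $f\gamma$, with our number $n$ and with $d=2k+1$. The only element of $\Delta$ in the interval $(n,n+d]$ is $k$, and $k\notin T$. So this component is deformed into $X_{T\cap[1,n]}$. Continue by moving all $x_i$ with $i>n$ linearly to $*$. This keeps $Z$ in $Z$, fixes $\Gamma_l$ for $l\le n$, and ends in the compact polyhedron
$$R=\bigcup_{i\le n}\big([0,1/i]\times B\times E^i\times\{0\}\big)\cup\bigcup_{l\in T,\ l\le n}\Gamma_l,$$
whose dimension is $5n+4$. Keeping the $K$-component fixed, we obtain a homotopy from $f\gamma$ to a mapping $\gamma':C_k\times L^k\to K\times R$.

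During this homotopy the coordinates $s,y,x_1,\dots,x_n$ do not change, and $t$ changes only within $[0,1/n]$. So every point stays within $1/n<\delta$ of its initial position. By (\ref{small}) and (b), the images of $(c,x)$ and $(b,x)$ are at all times less than $3\delta$ apart. Composing with $g$, we get a thin homotopy from $gf\gamma$ to $g\gamma'$.

Third, $\dim(K\times R)\le k-1$ by (a). Lemma \ref{push}, with $0$ in place of $n$ and with $d=k-1$, deforms $g|_{K\times R}$ into $X_{S\cap[1,k-1]}$ without changing $y$. Composing this deformation with $\gamma'$, we get a thin homotopy from $g\gamma'$ to a mapping into $X_{S\cap[1,k-1]}$.

Concatenate the three thin homotopies and apply the retraction $\rho_{\{k\}}$. It preserves $y$, fixes the image of $\gamma$, and takes $X_{S\cap[1,k-1]}$ into $Z$. The result is a thin homotopy in $X_{\{k\}}$ from $\gamma$ to a mapping into $Z$. The standard contraction of $Z$ completes it to a thin homotopy from $\gamma$ to a constant mapping. Since $X_{\{k\}}$ is contractible, this contradicts Lemma \ref{nothin}.
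\end{proof}

\begin{cor}\label{many}
For every nonempty compact polyhedron $K$ there exist $2^{\aleph_0}$ pairwise homotopy inequivalent compacta, each of which has a base of contractible open sets and admits a mapping onto $K$ that is both a weak homotopy equivalence and a shape equivalence.
\end{cor}

\begin{proof}
There are $2^{\aleph_0}$ classes of infinite sets $S\subset\Delta$ modulo finite sets. By Theorem \ref{class} they give distinct homotopy types $K\times X_S$. By Theorem \ref{main} these compacta have bases of contractible open sets, and the projection $K\times X_S\to K$ is a weak homotopy equivalence.

The projection also induces a bijection between the sets of homotopy classes of mappings to any ANR. Indeed, injectivity holds because the projection has a section. Surjectivity holds because the mappings $\mathrm{id}_K\times\rho_{S\cap[1,n]}$ converge uniformly to the identity, and each of them is homotopic to the projection onto $K\times\{z_0\}$. Thus the projection is a shape equivalence.
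\end{proof}

The cardinal in Corollary \ref{many} is the largest possible, since there are only $2^{\aleph_0}$ compacta up to homeomorphism.

\section{Epilogue}

Haver \cite{Hav} proved that a locally contractible metric space which is a countable union of finite-dimensional compacta is an ANR. Consequently, if a locally contractible compactum with trivial homotopy groups compactifies a locally compact polyhedron by a finite-dimensional remainder, then it is contractible. So the Hilbert cube in Theorem \ref{main}(i) cannot be replaced by a point, as in \cite{KR}, or by any other finite-dimensional compactum. This suggests the following question.

\begin{prb}
Does there exist a noncontractible locally contractible cell-like compactum which is weakly infinite-dimensional?
\end{prb}

A compactum $Y$ is {\it locally equiconnected} if the two projections of $Y\times Y$ are homotopic on some neighborhood of the diagonal, relative to the diagonal. This condition lies between local contractibility and the ANR property, and our construction does not reach it. Indeed, sufficiently close mappings into a locally equiconnected compactum are homotopic, whereas the identity of the continuum in Theorem \ref{main} is a uniform limit of null-homotopic mappings.

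\begin{prb}
Is every locally equiconnected continuum with trivial homotopy groups contractible? Is this true at least for cell-like continua?
\end{prb}

\end{document}
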